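\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{combelow}
\usepackage{hyperref}

\newtheorem{theoremM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ka}{\mathfrak{k}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\cyc}{\sum_{\mathrm{cycl}(i,j,k)}}
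\newcommand{\Marcut}{M\u{a}rcu\cb{t}}

\begin{document}
\title[Normal forms by the contraction principle]{Normal forms around Poisson submanifolds by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the normal form theorem of Fernandes and \Marcut\ for Poisson structures around Poisson submanifolds, which includes Conn's linearization theorem. The linearizing map is found by a Picard iteration which, on first order jets, is a contraction along each symplectic leaf separately. Neither the Nash--Moser method nor any integrability or linearization theorem is used, and the submanifold need not be compact.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the basic questions of Poisson geometry is when a Poisson structure is determined, near a submanifold, by its first order jet. Conn \cite{Conn85} proved that this happens at a zero with compact semisimple isotropy. His theorem was extended to symplectic leaves in \cite{CrMa12,Marcut14}, using Vorobjev's local model \cite{Vorobjev01}, and then to Poisson submanifolds by Fernandes and \Marcut\ \cite{FM}. The proof of this last result rests on the Nash--Moser method. Here we obtain it from Hodge theory on compact manifolds and Banach's fixed point theorem.

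Let us fix the terminology. Submanifolds are closed and embedded. Lie groupoids are Hausdorff and have connected target fibers. A groupoid is \emph{target-proper} if its target map is proper, as is the case for compact groupoids. (Connectedness is no restriction below, since one can pass to the components of the units.) The first order jet of a Poisson manifold $(M,\pi)$ along a Poisson submanifold $S$ is encoded by the Lie algebroid $A_S=T^*_SM$ and the restriction map $\mu_S:A_S\to T^*S$. From such a pair and an auxiliary \emph{IM connection 1-form}, when there is one, Fernandes and \Marcut\ build a Poisson structure on a neighborhood of $S$ in $(\ker\mu_S)^*$, called the \emph{local model}. These notions are recalled in Section \ref{sec:model}.

\begin{theoremM}[Normal form]\label{thm:normal:form}
Let $(A_S,\mu_S)$ be a first order jet such that $A_S$ is integrable by a target-proper Lie groupoid whose target fibers have vanishing second de Rham cohomology. Then $(A_S,\mu_S)$ has a local model. Moreover, if it is the jet of a Poisson manifold $(M,\pi)$ along $S$, then for any of its local models $(M_0,\pi_0)$ there is a Poisson diffeomorphism, equal to the identity on $S$, between saturated open neighborhoods of $S$ in $(M_0,\pi_0)$ and in $(M,\pi)$.
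\end{theoremM}

The main theorem of \cite{FM} is the case of a compact groupoid. As explained there, it specializes as follows.
\begin{enumerate}[-]
\item If $S$ is a point, one obtains Conn's theorem, together with its extension to compact Lie algebras with one-dimensional center \cite{MoZu04}.
\item If $S$ is a symplectic leaf, one obtains the normal form theorems of \cite{CrMa12,Marcut14}.
\end{enumerate}

The construction of the local model is elementary. The difficulty lies in the next statement, which for compact $S$ is part (b) of \Marcut's rigidity theorem \cite[Theorem 2]{Marcut14}. It is quoted in \cite{FM}, and we will prove it.

\begin{theoremM}[Neighborhood equivalence]\label{thm:equivalence}
Let $(M,\pi_0)$ be a Poisson manifold whose cotangent Lie algebroid is integrable by a target-proper Lie groupoid whose target fibers have vanishing second de Rham cohomology. Let $S$ be a Poisson submanifold, and $\pi$ a Poisson structure on $M$ with the same first order jet as $\pi_0$ along $S$. Then there is a Poisson diffeomorphism $\phi:(U,\pi_0)\to (V,\pi)$ between open neighborhoods of $S$ that are unions of compact symplectic leaves, and $\phi$ agrees with the identity to first order along $S$.
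\end{theoremM}

We know of two earlier approaches to these results. The analytic one \cite{Conn85,Marcut14} uses smoothing operators and tame estimates on shrinking domains. The geometric one \cite{CrFe11,CrMa12,FM} first shows that the unknown Poisson structure is integrable, and it requires the target fibers to be simply connected as well.

Our argument is easiest to describe in Conn's setting, where $\pi_0$ is the linear structure on $\gg^*$, with bracket $\{\cdot,\cdot\}$, and $\pi=\pi_0+R$. A map $x\mapsto x+u(x)$ sends $\pi_0$ to $\pi$ if and only if
\[ (\delta u)^{ij}=R^{ij}(x+u)-\{u^i,u^j\}, \]
where $\delta$ is the Poisson differential of $\pi_0$. Hodge theory gives a homotopy operator $h$ for $\delta$, which suggests iterating $u\mapsto h\big(R(x+u)-\{u,u\}\big)$. This seems to lose a derivative, because $h$ gains one only along the leaves, while $\{u,u\}$ involves all first derivatives of $u$. However, for any vector field $X$,
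\begin{equation}\label{eq:idea}
X\{f,g\}=\{Xf,g\}+\{f,Xg\}+(\Lie_X\pi_0)(\d f,\d g),
\end{equation}
and on the right $Xf$ and $Xg$ are differentiated \emph{only along the leaves}. Hence the iteration induces a closed system for the pair $(u,\partial u)$ on each leaf, and in this system no derivative is lost. It is a contraction in one Sobolev space, and the leaf enters as a parameter. The limit is smooth because the fixed point of a contraction depends smoothly on parameters.

Several ingredients are borrowed. The operator $h$ is the one in \Marcut's Tame Vanishing Lemma \cite{Marcut14}, although we need none of the tame estimates. Solving a projected equation first, and recovering the full equation from a Bianchi identity, is Kuranishi's method \cite{Kuranishi65}. That an identity for the quadratic term can replace the Nash--Moser method is the lesson of G\"unther's proof of the isometric embedding theorem \cite{Gunther89}, and iterating a map together with its derivative is familiar from invariant manifold theory \cite{HP70}. The local model is due to \cite{FM}, and the existence of connections for proper groupoids to \cite[Theorem 4.2]{FM22}; see also \cite{Grad25} for a cohomological treatment. We reprove these two facts, the second by the usual averaging technique. The contribution of this paper is the use of \eqref{eq:idea} to turn the problem into a leafwise contraction.

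\medskip
\noindent\textbf{Organization of the paper}. Section \ref{sec:model} constructs the local model. Section \ref{sec:equivalence}, which does not depend on it, contains the proof of Theorem \ref{thm:equivalence}. The two are combined in Section \ref{sec:normal:form}.

\medskip
\noindent\textbf{Conventions}. We set $\pi^\sharp(\d f)=\{f,\cdot\}$. The Lie algebroid of $\G\tto M$ is $\ker\d\t|_M$, with anchor $\rho=\d\s$ and with the bracket of the left-invariant vector fields $a^L$. If $\G$ is target-proper, then any open neighborhood $U$ of a saturated set contains a saturated one, namely $M\setminus\t(\s^{-1}(M\setminus U))$. Repeated indices are summed.

\section{Local models of Poisson structures}\label{sec:model}

\subsection{The local model}

A \textbf{closed IM 2-form} on a Lie algebroid $A\to M$ is a bundle map $\mu:A\to T^*M$ such that, for all sections $a,b$,
\begin{equation}\label{eq:IM}
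\begin{aligned}
i_{\rho(b)}\mu(a)&=-i_{\rho(a)}\mu(b),\\
\mu([a,b])&=\Lie_{\rho(a)}\mu(b)-\Lie_{\rho(b)}\mu(a)+\d\, i_{\rho(b)}\mu(a).
\end{aligned}
\end{equation}
The first equation is tensorial, and given the first, so is the second. Hence they can be checked on generators. If $\mu$ is invertible, they say that $\pi^\sharp:=\rho\circ\mu^{-1}$ defines a bivector and that $\mu$ carries the bracket of $A$ to the Koszul bracket of $\pi$. Then $\pi$ is Poisson, since $\rho$ preserves brackets, and $\mu$ is an isomorphism onto its cotangent Lie algebroid.

A \textbf{first order jet} is a Lie algebroid $A_S\to S$ with a surjective closed IM 2-form $\mu_S$. A Poisson submanifold $S\subset(M,\pi)$ gives such a pair, as in the Introduction. The pair determines $\pi$ to first order along $S$, because the anchor gives $\{f,g\}|_S$ and the bracket gives
\begin{equation}\label{eq:jet}
(\d\{f,g\})|_S=[(\d f)|_S,(\d g)|_S].
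\end{equation}

Fix a first order jet and let $\ka:=\ker\mu_S$. By \eqref{eq:IM}, $\rho(\ka)=0$ and $[a,\xi]\in\Gamma(\ka)$ for all $a\in\Gamma(A_S)$ and $\xi\in\Gamma(\ka)$. For $\gamma\in\Omega^1(S;\ka)$ we write
\[ \Lie_a\xi:=[a,\xi],\qquad (\Lie_a\gamma)(X):=[a,\gamma(X)]-\gamma([\rho(a),X]). \]

\begin{definition}[\cite{FM,FM22}]
An \textbf{IM connection 1-form} consists of a bundle map $l:A_S\to\ka$ with $l|_\ka=\id$ and a linear map $L:\Gamma(A_S)\to\Omega^1(S;\ka)$ such that
\begin{align}
L(fa)&=fL(a)+\d f\otimes l(a),\label{eq:C1}\\
L([a,b])&=\Lie_aL(b)-\Lie_bL(a),\label{eq:C2}\\
l([a,b])&=[a,l(b)]-i_{\rho(b)}L(a).\label{eq:C3}
\end{align}
If one exists, the jet is called \textbf{partially split}.
\end{definition}

Let $\pr:\ka^*\to S$ be the projection. A $\ka$-valued form $\gamma$ on $S$ gives an ordinary form $\widetilde\gamma$ on $\ka^*$, equal to $\langle\pr^*\gamma,\eta\rangle$ at $\eta\in\ka^*$. The action algebroid $A_S\ltimes\ka^*$ is generated by the sections $a$ of $A_S$. Its anchor sends $a$ to the vector field $X_a$ which projects to $\rho(a)$ and satisfies $X_a\widetilde\xi=\widetilde{[a,\xi]}$. Given an IM connection 1-form, set
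\[ \mu_0(a):=\pr^*\mu_S(a)+\zeta(a),\qquad \zeta(a):=\d\,\widetilde{l(a)}-\widetilde{L(a)}. \]

\begin{proposition}\label{prop:model}
The map $\mu_0$ is a closed IM 2-form on $A_S\ltimes\ka^*$, invertible over a neighborhood $M_0$ of the zero section $S$. The resulting Poisson manifold $(M_0,\pi_0)$, the \textbf{local model}, has first order jet $(A_S,\mu_S)$ along $S$. If this is also the jet of $(M,\pi)$, then, after shrinking $M_0$, there is an open embedding $\psi:M_0\to M$ fixing $S$ such that $\psi^*\pi$ and $\pi_0$ agree to first order along $S$.
\end{proposition}

\begin{proof}
By \eqref{eq:C1}, $\zeta$ is $C^\infty(S)$-linear, so it defines a bundle map. We have $\Lie_{X_a}\widetilde\gamma=\widetilde{\Lie_a\gamma}$ and $i_{X_a}\widetilde\gamma=\widetilde{i_{\rho(a)}\gamma}$. Hence \eqref{eq:C3} gives
\[ i_{X_b}\zeta(a)=\big([b,l(a)]-[a,l(b)]+l([a,b])\big)^{\sim}, \]
which is skew-symmetric, and then \eqref{eq:C2} gives
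\begin{align*}
\Lie_{X_a}\zeta(b)-\Lie_{X_b}\zeta(a)&=\d\big([a,l(b)]-[b,l(a)]\big)^{\sim}-\widetilde{L([a,b])}\\
&=\zeta([a,b])-\d\, i_{X_b}\zeta(a).
\end{align*}
So $\zeta$ satisfies \eqref{eq:IM}. So does $\pr^*\mu_S$, because $X_a$ projects to $\rho(a)$.

Along the zero section, $\mu_0$ is the isomorphism
\[ (\mu_S,l):A_S\to T^*S\oplus\ka=T^*_S\ka^*. \]
Thus $\mu_0$ is invertible near $S$, and it identifies $(A_S,\mu_S)$ with the jet of $\pi_0$. If $A_S=T^*_SM$, choose a tubular neighborhood $\psi$ whose differential along $S$ is the transpose of $(\mu_S,l)$. Then $\psi^*\pi$ and $\pi_0$ induce the same Lie algebroid structure on $T^*_S\ka^*$, and the last claim follows from \eqref{eq:jet}.
\end{proof}

\subsection{Existence of IM connection 1-forms}

\begin{proposition}\label{prop:connection}
Suppose that $A_S$ is the Lie algebroid of a target-proper groupoid $\G_S$. Then $(A_S,\mu_S)$ is partially split. Moreover, $A_S\ltimes\ka^*$ is integrable by a target-proper groupoid with the same target fibers as $\G_S$.
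\end{proposition}

\begin{proof}
Let $K\subset T\G_S$ be spanned by the vector fields $\xi^L$, $\xi\in\Gamma(\ka)$, so that $K\simeq\s^*\ka$ and $K\subset\ker\d\s\cap\ker\d\t$. The flow of $a^L$ maps source fibers to source fibers by right translations, and it preserves $K$ because $[a^L,\xi^L]=[a,\xi]^L$. Since the target fibers are connected, every right translation is a composition of such maps. So $K$ is invariant under right as well as left translations. In other words, $\G_S$ acts on $\ka$ by conjugation, and this action integrates $\xi\mapsto[a,\xi]$. The action groupoid $\G_S\ltimes\ka^*$ proves the second claim.

Choose a projection $\ker\d\s|_S\to\ka$, spread it over $\ker\d\s$ by right translations, and extend it to a projection $\beta:T\G_S\to K$. The Lie derivative $\Lie_{a^L}\beta$ takes values in $K$ and vanishes on $\ker\d\s$, so it is a section of $\s^*(T^*S\otimes\ka)$. For $f\in C^\infty(S)$ we have $\s^*\d f\circ\beta=0$, and therefore the usual rules for Lie derivatives read
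\begin{equation}\label{eq:Cartan}
\begin{aligned}
\Lie_{(fa)^L}\beta&=(\s^*f)\,\Lie_{a^L}\beta+\s^*\d f\otimes\beta(a^L),\\
\Lie_{[a,b]^L}\beta&=\Lie_{a^L}\Lie_{b^L}\beta-\Lie_{b^L}\Lie_{a^L}\beta,\\
\beta([a,b]^L)&=[a^L,\beta(b^L)]-(\Lie_{a^L}\beta)(b^L).
\end{aligned}
\end{equation}
The source fibers are compact, and normalizing the volume of a right-invariant metric gives right-invariant probability densities on them. Let $\Av$ be the corresponding average, from sections of $\s^*\ka$ or $\s^*(T^*S\otimes\ka)$ to sections of $\ka$ or $T^*S\otimes\ka$. It turns contraction with $b^L$ into contraction with $\rho(b)$. It also turns $\Lie_{a^L}$ into $\Lie_a$. Indeed, $\Lie_{a^L}\s^*\gamma=\s^*\Lie_a\gamma$, and $\Av(a^Lf)=\rho(a)\Av(f)$ for functions $f$ on $\G_S$, because the flow of $a^L$ preserves the densities. Set
\[ l(a):=\Av\big(\beta(a^L)\big),\qquad L(a):=\Av\big(\Lie_{a^L}\beta\big). \]
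Then $l|_\ka=\id$, and the averages of \eqref{eq:Cartan} are \eqref{eq:C1}--\eqref{eq:C3}.
\end{proof}

\section{Neighborhood equivalence}\label{sec:equivalence}

In this section we prove Theorem \ref{thm:equivalence}. We denote by $\G\tto M$ the groupoid in its statement, and by $\{\cdot,\cdot\}$ the bracket of $\pi_0$. Note that $S$ is saturated, being a closed Poisson submanifold.

We will use two standard facts about the Sobolev spaces $W^m=W^{m,2}$ of a compact Riemannian manifold $F$ without boundary (see \cite{Taylor11} and \cite{Palais68}).
\begin{enumerate}
\item[(H)] If $H^2(F;\R)=0$, then on 2-forms the Laplacian $\Delta:W^{m+2}\to W^m$ is invertible for all $m\geq0$, and $\|\omega\|_{W^1}\leq C(\|\d\omega\|_{L^2}+\|\d^*\omega\|_{L^2})$.
\item[(S)] If $m>\frac12\dim F$, then $W^m\subset C^0$ continuously. For any smooth map $f$ between Euclidean spaces, $z\mapsto f\circ z$ is then a smooth map $W^m\to W^m$, with derivative $\dot z\mapsto\d f(z)\dot z$.
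\end{enumerate}

\subsection{The equation for a Poisson map}

Embed $M$ as a closed submanifold of $\R^N$, with coordinates $x^i$. Let $\partial_i$ be the vector field on $M$ obtained by projecting the $i$-th basis vector orthogonally, so that $\d f=\partial_if\,\d x^i$ on $M$. We regard multivector fields as maps to $\wedge^\bullet\R^N$; for instance, $\pi_0^{ij}=\{x^i,x^j\}$. The Hamiltonian vector fields $D^i:=\{x^i,\cdot\}$ satisfy
\[ \{f,g\}=\partial_if\,D^ig=-\partial_ig\,D^if, \]
and so \eqref{eq:idea} becomes
\begin{equation}\label{eq:key}
\partial_k\{f,g\}=\partial_if\,D^i\partial_kg-\partial_ig\,D^i\partial_kf+(\Lie_{\partial_k}\pi_0)(\d f,\d g).
\end{equation}

The induced metric on $M$ is complete. For $(x,u)\in M\times\R^N$ write
\[ e(x,u):=\exp_x(u^i\partial_i)=x+u^i\partial_i+\kappa(x,u),\qquad \kappa=O(|u|^2). \]
A vector field $u$ determines the map $\phi:M\to M$, $\phi(x):=e(x,u(x))$. This is a Poisson map from $\pi_0$ to $\pi$ exactly when the \textbf{error}
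\[ E(u)^{ij}:=\{\phi^i,\phi^j\}-\pi^{ij}\circ\phi \]
vanishes. Note that $E(u)(x)\in\wedge^2T_{\phi(x)}M$. We split off the Poisson differential:
\[ E(u)=\delta u-Q(u),\qquad (\delta u)^{ij}:=D^iu^j-D^ju^i-u^k\partial_k\pi_0^{ij}. \]
Below, $\partial u$, $Du$, $D\partial u$ and $\{u,u\}$ stand for the arrays of all $\partial_ku^j$, $D^iu^j$, $D^i\partial_ku^j$ and $\{u^i,u^j\}$.

\begin{lemma}\label{lem:Q}
There are smooth maps $q(x,u,p)$ and $q'(x,u,p,r)$, defined for $x\in M$ and all values of the other, Euclidean, variables, such that for every vector field $u$
\[ Q(u)=q(x,u,\partial u),\qquad \partial\big(Q(u)\big)=q'(x,u,\partial u,D\partial u). \]
For each $x\in S$, near the origin, $q=O(|u|^2+|p|^2)$ and $q'=O(|u|+|p|^2+|r|^2)$.
\end{lemma}

\begin{proof}
Substituting $\phi=x+u+\kappa$, where $\kappa=\kappa(x,u(x))$, we find
\[ Q(u)^{ij}=\big(\pi^{ij}(e(x,u))-\pi_0^{ij}-u^k\partial_k\pi_0^{ij}\big)-D^i\kappa^j+D^j\kappa^i-\{u^i+\kappa^i,u^j+\kappa^j\}. \]
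As a function of $(x,u)$, the term in parentheses is $(\pi-\pi_0)^{ij}\circ e+O(|u|^2)$, so it vanishes to second order along $S\times\{0\}$. Expand the other terms by the chain rule. Since $\kappa$ and its $x$-derivatives are $O(|u|^2)$, and its $u$-derivatives are $O(|u|)$, we obtain
\begin{equation}\label{eq:abc}
Q(u)=a(x,u)+b(x,u)\,Du+c(x,u)\,\{u,u\},
\end{equation}
with smooth coefficients such that $a$ vanishes to second order along $S\times\{0\}$ and $b(x,0)=0$ for all $x$. As $Du$ is linear and $\{u,u\}$ is quadratic in $\partial u$, this defines $q$ and gives its estimate.

Now apply $\partial_k$ to \eqref{eq:abc}. Denoting $u$-derivatives by a subscript, the result is
\begin{multline*}
\partial_ka+a_u\,\partial_ku+(\partial_kb+b_u\,\partial_ku)\,Du+b\,\partial_kDu\\
+(\partial_kc+c_u\,\partial_ku)\,\{u,u\}+c\,\partial_k\{u,u\}.
\end{multline*}
Here $\partial_kD^iu=D^i\partial_ku+[\partial_k,D^i]u$ is linear in $(\partial u,D\partial u)$, and $\partial_k\{u,u\}$ is quadratic in $(\partial u,D\partial u)$ by \eqref{eq:key}. This defines $q'$. For $x\in S$, the coefficients $\partial_ka$, $a_u$, $\partial_kb$ and $b$ vanish at $u=0$, and the remaining terms are at least quadratic in $(p,r)$.
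\end{proof}

\subsection{The homotopy operator}

The leaves of $\pi_0$ vary in dimension, so we work instead on the target fibers $F_y:=\t^{-1}(y)$, which $\s$ maps onto the leaves. For a vector-valued function $f$ on $M$, put
\[ f_y:=f\circ\s|_{F_y}. \]
Let $D^i_y$ be the restriction of $(\d x^i)^L$ to $F_y$. These vector fields span $TF_y\simeq\s^*T^*M$, and
\[ (D^if)_y=D^i_yf_y,\qquad [D^i_y,D^j_y]=(\partial_k\pi_0^{ij})_y\,D^k_y. \]
We describe a differential form on $F_y$ by its values on the $D^i_y$. Forms thereby become the maps $F_y\to\wedge^\bullet\R^N$ whose value at each $g$ lies in $\wedge^\bullet T_{\s(g)}M$. Cartan's formula gives $\d(u_y)=(\delta u)_y$ for a vector field $u$ on $M$, and, for any 2-form $\omega$ on $F_y$,
\begin{equation}\label{eq:d2}
(\d\omega)^{ijk}=\cyc\Big(D^i_y\omega^{jk}+\omega^{il}\,(\partial_l\pi_0^{jk})_y\Big).
\end{equation}

The metric of $M$ induces metrics on the $F_y$ for which left translations are isometries. For $\omega:F_y\to\wedge^2\R^N$, let $\overline\omega$ be the 2-form obtained by pointwise orthogonal projection. Using (H), define
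\[ h_y\omega:=\d^*\Delta^{-1}\overline\omega. \]
Since $\overline\omega-\d h_y\omega=\d^*\d\Delta^{-1}\overline\omega$, we have
\begin{equation}\label{eq:coclosed}
\d^*(\overline\omega-\d h_y\omega)=0.
\end{equation}

By Ehresmann's theorem, each point of $M$ has a coordinate neighborhood $(O,y^\alpha)$ with a trivialization $\t^{-1}(O)\simeq O\times F$. Using a connection tangent to the units, we arrange that the units form a constant section $O\times\{*\}$. In such a trivialization, a differential operator on $F$ whose coefficients are smooth on $O\times F$ depends smoothly on $y$ as a bounded operator between Sobolev spaces. Inversion of bounded operators is smooth, and so
\[ h_y:W^m\to W^{m+1} \]
depends smoothly on $y\in O$, for every $m\geq0$.

For a smooth map $w:M\to\wedge^2\R^N$, it follows that $(hw)(y):=(h_yw_y)(1_y)$ is a smooth vector field on $M$. Left translations preserve $\s$, the $D^i_y$ and the metrics, so they intertwine the operators $h_y$. Therefore
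\[ (hw)_y=h_yw_y. \]

\subsection{The iteration}

Define smooth vector fields on $M$ by
\[ u_0:=0,\qquad u_{n+1}:=hQ(u_n). \]

\begin{proposition}\label{prop:iteration}
On a saturated open neighborhood $U$ of $S$, the $u_n$ converge to a smooth vector field $u$ which vanishes to second order along $S$ and satisfies $u_y=h_y\big(Q(u)_y\big)$ for all $y\in U$.
\end{proposition}

\begin{proof}
Fix $y_0\in S$, a trivialization $O\times F$ around $y_0$, and an integer $m>\frac12\dim F+1$. We write $W^m$ for Sobolev spaces of maps from $F$ to Euclidean spaces of the appropriate dimensions. For a function $f$ on $M$, denote its first order jet along $F_y$ by
\[ J_yf:=\big(f_y,(\partial f)_y\big). \]
We first show that $Q$ and $h$ act on these jets.

For $Q$, Lemma \ref{lem:Q} gives $J_yQ(u)=\widehat Q_y(J_yu)$, where
\begin{gather*}
\widehat Q_y:W^m\oplus W^m\to W^m\oplus W^{m-1},\\
\widehat Q_y(v,p):=\big(q(\s_y,v,p),\ q'(\s_y,v,p,D_yp)\big),
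\end{gather*}
and $\s_y:=\s(y,\cdot):F\to M$. Extending $q$ and $q'$ smoothly to $x\in\R^N$, we see from (S) that this map is smooth in $(y,v,p)$.

For $h$, use that $\s$ is a submersion to lift $\partial_k$ to a vector field $\lambda^\alpha_k\,\partial/\partial y^\alpha+Z_k$ on $O\times F$, with $Z_k$ tangent to $F$. Then, for any function $f$ on $M$,
\[ (\partial_kf)_y=\lambda_k^\alpha\frac{\partial f_y}{\partial y^\alpha}+Z_kf_y,\qquad \frac{\partial f_y}{\partial y^\alpha}=\frac{\partial\s^l}{\partial y^\alpha}\,(\partial_lf)_y. \]
Apply the first formula to $f=hw$ and the second to $f=w$. This gives $J_y(hw)=\widehat h_y(J_yw)$, where
\begin{gather*}
\widehat h_y:W^m\oplus W^{m-1}\to W^m\oplus W^m,\\
\widehat h_y(\omega,\omega'):=\Big(h_y\omega,\ \ \lambda^\alpha_k\frac{\partial h_y}{\partial y^\alpha}\,\omega+\lambda^\alpha_k\,h_y\Big(\frac{\partial\s^l}{\partial y^\alpha}\,\omega'_l\Big)+Z_kh_y\omega\Big).
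\end{gather*}
Because $h_y$ gains one derivative, this operator is bounded, and it is smooth in $y$.

Thus $T_y:=\widehat h_y\circ\widehat Q_y$ maps the Banach space $B:=W^m\oplus W^m$ to itself, it is smooth as a map $O\times B\to B$, and
\[ J_yu_n=T_y^n(0). \]

For $y\in S\cap O$ the map $\s_y$ takes values in $S$, so $T_y(0)=0$ by Lemma \ref{lem:Q}. By the same lemma, the derivative of $\widehat Q_{y_0}$ at $0$ has the form $(v,p)\mapsto(0,\ell v)$, with $\ell$ linear. Since $\widehat h_{y_0}$ is triangular, the derivative $\Lambda$ of $T_{y_0}$ at $0$ has this form too, and so $\Lambda^2=0$. Replace the norm of $B$ by the equivalent norm $\|z\|+4\|\Lambda z\|$, for which $\|\Lambda\|\leq\frac14$. By continuity, there are $\varepsilon>0$ and an open neighborhood $O'\subset O$ of $y_0$ such that
\[ \|\d T_y(z)\|\leq\tfrac12,\qquad\|T_y(0)\|\leq\tfrac{\varepsilon}{2},\qquad\text{for } y\in O',\ \|z\|\leq\varepsilon. \]
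So each $T_y$ is a $\frac12$-contraction of the closed $\varepsilon$-ball, and $J_yu_n$ converges, uniformly in $y\in O'$, to its fixed point $z(y)$. In particular $z$ is continuous. As $\id-\d T_y(z(y))$ is invertible, the implicit function theorem shows that $z:O'\to B$ is smooth. Also, $z(y)=0$ for $y\in S\cap O'$.

Evaluation at $*\in F$ is a bounded linear map on $B$, and it sends $J_yu_n$ to $(u_n(y),\partial u_n(y))$. Hence $u_n$ and $\partial u_n$ converge uniformly on $O'$ to smooth functions vanishing on $S\cap O'$. The sequence $u_n$ does not depend on $y_0$. So on the union of the sets $O'$ it converges, locally in $C^1$, to a smooth vector field $u$ that vanishes to second order along $S$.

Let $U$ be a saturated open neighborhood of $S$ in this union. For $y\in U\cap O'$ we have $\s(F_y)\subset U$, hence $z(y)=J_yu$. The first component of the equation $z(y)=T_y(z(y))$ is $u_y=h_y(Q(u)_y)$.
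\end{proof}

\begin{remark}
The argument treats $v$ and $p$ as independent variables, so that the space $B$ does not depend on the leaf. The relation $p=\partial v$ survives in the limit because it holds for each iterate.
\end{remark}

\subsection{The limit is a Poisson map}

Let $u$ be the limit and $\phi(x)=e(x,u(x))$, which agrees with the identity to first order along $S$. So far we have not used that $\pi$ satisfies the Jacobi identity.

\begin{proposition}\label{prop:error}
The error $E:=E(u)$ vanishes on a neighborhood of $S$.
\end{proposition}

\begin{proof}
Let $\overline E$ be the pointwise orthogonal projection of $E$ to $\wedge^2TM$. By Proposition \ref{prop:iteration}, $\overline E_y=\d h_y(Q(u)_y)-\overline{Q(u)_y}$, and so \eqref{eq:coclosed} gives
\[ \d^*\overline E_y=0. \]
Next, the chain rule yields
\begin{align*}
\{\phi^i,\{\phi^j,\phi^k\}\}&=\{\phi^i,E^{jk}\}+\{\phi^i,\phi^l\}\,(\partial_l\pi^{jk})\circ\phi\\
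&=\partial_l\phi^i\,D^lE^{jk}+(E^{il}+\pi^{il}\circ\phi)\,(\partial_l\pi^{jk})\circ\phi.
\end{align*}
Take the cyclic sum. The Jacobi identity for $\pi_0$ kills the left-hand side, and the one for $\pi$ kills the terms $\pi^{il}\partial_l\pi^{jk}$. We are left with
\begin{equation}\label{eq:Bianchi}
\cyc\Big(\partial_l\phi^i\,D^lE^{jk}+E^{il}\,(\partial_l\pi^{jk})\circ\phi\Big)=0.
\end{equation}

Shrink $U$, keeping it saturated, so that the orthogonal projection $\wedge^2T_{\phi(x)}M\to\wedge^2T_xM$ has an inverse $\Theta(x)$ for all $x\in U$. Then $E=\Theta\overline E$, and $\Theta=\id$ along $S$. Equation \eqref{eq:Bianchi} says that $\B_y\overline E_y=0$, where $\B_y$ is the first order linear operator on 2-forms on $F_y$ given by
\[ (\B_y\omega)^{ijk}:=\cyc\Big((\partial_l\phi^i)_y\,D^l_y(\Theta_y\omega)^{jk}+(\Theta_y\omega)^{il}\,\big((\partial_l\pi^{jk})\circ\phi\big)_y\Big). \]
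Let $y_0\in S$. Along $S$, both $\phi$ and $\pi$ have the same first order jets as $\id$ and $\pi_0$, respectively. Since $\partial_lx^i\,\d x^l=\d x^i$, comparison with \eqref{eq:d2} shows that $\B_{y_0}=\d$. In a trivialization around $y_0$, the operators
\[ (\B_y,\d^*):W^1\to L^2\oplus L^2 \]
depend continuously on $y$. By (H), the one at $y_0$ is bounded below, so they are injective for $y$ near $y_0$. For these $y$ we conclude that $\overline E_y=0$, and hence $E(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
By Proposition \ref{prop:error}, $\phi$ is a Poisson map near $S$. It fixes the closed submanifold $S$ and its differential along $S$ is the identity. So, as in the tubular neighborhood theorem, it restricts to an open embedding of a neighborhood $U$ of $S$, which we take to be saturated. The leaves $\s(F_y)$ of $\pi_0$ are compact. The image of a leaf in $U$ is therefore compact and open in a leaf of $\pi$, so it is an entire leaf. Take $V:=\phi(U)$.
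\end{proof}

\section{The normal form theorem}\label{sec:normal:form}

\begin{proof}[Proof of Theorem \ref{thm:normal:form}]
By Propositions \ref{prop:model} and \ref{prop:connection}, a local model exists. Let $(M_0,\pi_0)$ be the local model of any IM connection 1-form, and let $\psi:M_0\to M$ be as in Proposition \ref{prop:model}. Shrink $M_0$ so that it is saturated for the target-proper groupoid $\G_S\ltimes\ka^*$. Via $\mu_0$, the restriction of this groupoid to $M_0$ integrates the cotangent Lie algebroid of $\pi_0$, and its target fibers are those of $\G_S$.

Theorem \ref{thm:equivalence}, applied to $\pi_0$ and $\psi^*\pi$, gives a Poisson diffeomorphism
\[ \psi\circ\phi:(U,\pi_0)\to(\psi(V),\pi) \]
which fixes $S$. Both open sets are unions of compact leaves, so both are saturated.
\end{proof}

We also recover the two corollaries drawn in \cite{FM}, now without assuming $S$ compact.

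\begin{corollary}
Let $S\subset(M,\pi)$ be a Poisson submanifold whose jet satisfies the hypothesis of Theorem \ref{thm:normal:form}. Then:
\begin{enumerate}[(i)]
\item $S$ has a saturated open neighborhood whose cotangent Lie algebroid is integrable by a target-proper Lie groupoid;
\item any Poisson structure with the same first order jet along $S$ is isomorphic to $\pi$ around $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) holds for the local model. In item (ii), both structures are isomorphic around $S$ to the same local model.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Conn85} J.~F.~Conn, Normal forms for smooth Poisson structures, \emph{Ann. of Math.} \textbf{121} (1985), 565--593.

\bibitem{CrFe11} M.~Crainic and R.~L.~Fernandes, A geometric approach to Conn's linearization theorem, \emph{Ann. of Math.} \textbf{173} (2011), 1121--1139.

\bibitem{CrMa12} M.~Crainic and I.~\Marcut, A normal form theorem around symplectic leaves, \emph{J. Differential Geom.} \textbf{92} (2012), 417--461.

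\bibitem{FM} R.~L.~Fernandes and I.~\Marcut, Poisson geometry around Poisson submanifolds, arXiv preprint, May 2022.

\bibitem{FM22} R.~L.~Fernandes and I.~\Marcut, Multiplicative Ehresmann connections, arXiv:2204.08507.

\bibitem{Grad25} \v{Z}.~Grad, Covariant derivatives in the representation-valued Bott--Shulman--Stasheff and Weil complex, arXiv:2503.08873.

\bibitem{Gunther89} M.~G\"unther, On the perturbation problem associated to isometric embeddings of Riemannian manifolds, \emph{Ann. Global Anal. Geom.} \textbf{7} (1989), 69--77.

\bibitem{HP70} M.~W.~Hirsch and C.~C.~Pugh, Stable manifolds and hyperbolic sets, in \emph{Global Analysis}, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 133--163.

\bibitem{Kuranishi65} M.~Kuranishi, New proof for the existence of locally complete families of complex structures, in \emph{Proc. Conf. Complex Analysis (Minneapolis, 1964)}, Springer, 1965, 142--154.

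\bibitem{Marcut14} I.~\Marcut, Rigidity around Poisson submanifolds, \emph{Acta Math.} \textbf{213} (2014), 137--198.

\bibitem{MoZu04} P.~Monnier and N.~T.~Zung, Levi decomposition for smooth Poisson structures, \emph{J. Differential Geom.} \textbf{68} (2004), 347--395.

\bibitem{Palais68} R.~S.~Palais, \emph{Foundations of Global Non-linear Analysis}, Benjamin, 1968.

\bibitem{Taylor11} M.~E.~Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\bibitem{Vorobjev01} Yu.~Vorobjev, Coupling tensors and Poisson geometry near a single symplectic leaf, \emph{Banach Center Publ.} \textbf{54} (2001), 249--274.

\end{thebibliography}
\end{document}
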